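\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\diam}{\operatorname{diam}}

\title{Local Search Is an Approximation Scheme for the\\ Euclidean Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every constant $k\ge2$ the $k$-Opt heuristic has approximation ratio $\Theta(\log n/\log\log n)$ on $n$ points in the plane. We show that no neighborhood of polynomial or quasi-polynomial size does better, provided it is defined independently of the distances. We then give such a neighborhood of exponential size that can be searched in time $n^{O(k)}$ and has approximation ratio $1+\Theta(1/k)$. From any initial tour, the resulting heuristic gets within a factor $1+\varepsilon$ of the optimum in $O(n^2\log(n/\varepsilon))$ iterations. Thus local search is a polynomial time approximation scheme for the Euclidean Traveling Salesman Problem on worst-case inputs.
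\end{abstract}

\section{Introduction}

The Euclidean Traveling Salesman Problem (Euclidean TSP) asks for a shortest tour through $n$ given points in the plane. Arora~\cite{Aro} and Mitchell~\cite{Mit} found polynomial time approximation schemes for it, but the methods used in practice are based on \emph{local search}. Each tour has a set of neighbors, and the current tour is replaced by a shorter neighbor until there is none. The approximation ratio of such a heuristic is the worst ratio between the lengths of a locally optimal tour and an optimal tour.

The known guarantees are weak. In the $k$-Opt heuristic two tours are neighbors if they differ in at most $k$ edges. Brodowsky and Hougardy~\cite{BH} proved that 2-Opt has ratio $O(\log n/\log\log n)$, matching a lower bound of Chandra, Karloff, and Tovey~\cite{CKT}. No constant $k$ gives a better order of growth~\cite{BHZ}. This leaves open whether the loss is due to $k$-Opt or to local search itself. Is there a neighborhood that can be searched in polynomial time and whose local optima are all close to optimal?

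The question is only meaningful for neighborhoods that do not depend on the distances, since otherwise the output of any algorithm could be declared a neighbor. We answer it with the following neighborhood. Split the set of cities into two parts, split each part again, and continue until only single cities remain. Two tours are \emph{$k$-neighbors} if this can be done so that every set that occurs consists of at most $k$ segments of each of the two tours. We call local search with this neighborhood the \emph{nested $k$-Opt heuristic}. Our main result is that its ratio is bounded independently of $n$ and tends to~$1$.

\begin{theorem}\label{thm:main}
There is a constant $k_0$ such that for $k\ge k_0$ the approximation ratio of the nested $k$-Opt heuristic for the Euclidean TSP is $1+\Theta(1/k)$.
\end{theorem}

It is not necessary to wait for a local optimum.

\begin{theorem}\label{thm:time}
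For every $0<\varepsilon<1$ there is a $k=O(1/\varepsilon)$ with the following property. On $n$ points that are not all collinear, and from any initial tour, the nested $k$-Opt heuristic reaches a tour of length at most $1+\varepsilon$ times the optimum within $O(n^2\log(n/\varepsilon))$ iterations. Each iteration takes time $n^{O(k)}$.
\end{theorem}

A tour has exponentially many $k$-neighbors. Our next result shows that a very large neighborhood cannot be avoided. By a \emph{neighborhood of size $s$} we mean an arbitrary rule that assigns at most $s$ tours to each tour on the cities $1,\dots,n$, without knowing the positions of the cities.

\begin{theorem}\label{thm:small}
Every neighborhood of size $s\ge n$ has approximation ratio $\Omega(\log n/\log\log s)$ for Euclidean TSP instances with $n$ points.
\end{theorem}

Together with~\cite{BH} this shows that, up to a constant factor, 2-Opt is best possible among all neighborhoods of quasi-polynomial size. A constant ratio requires $2^{n^{\Omega(1)}}$ neighbors.

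In higher dimensions our neighborhood still gives ratio $1+\varepsilon$, with quasi-polynomial search time. We do not decide here whether $k$ has to grow with $n$ in this case.

\begin{theorem}\label{thm:dim}
For every fixed $d$ and all $0<\varepsilon<1$ there is a $k=O((\varepsilon^{-1}\log n)^{2d+1})$ such that every tour on $n$ points in $\mathbb R^d$ without a shorter $k$-neighbor has length at most $1+\varepsilon$ times the optimum.
\end{theorem}

\paragraph{Related Results.}
Cohen-Addad and Mathieu~\cite{CM} proved that $k$-Opt is an approximation scheme for uniformly random points, and showed that the randomness is needed. Arora observed that his algorithm resembles $k$-Opt, except that it needs exchanges that lengthen the tour (see~\cite{CM}). The heuristic studied here only makes improving moves. It is slower than the fastest approximation schemes~\cite{KNW}, and we give no bound on the time it needs to reach an exact local optimum. For 2-Opt this time can be exponential~\cite{ERV}.

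Exponential neighborhoods that can be searched in polynomial time are surveyed in~\cite{AEOP,DW}. Our neighborhood contains the pyramidal tours and the twisted sequences of Aurenhammer~\cite{Aur} already for $k=1$. We are not aware of any earlier neighborhood that is independent of the distances, can be searched in polynomial time, and has a proven constant ratio for the Euclidean TSP.

The closest algorithm is that of Klein and Marx~\cite{KM}. They solve the TSP on $t$ terminals of a planar graph exactly, by dynamic programming over unions of $O(\sqrt t)$ segments of a locally optimal tour. We use a dynamic program of the same kind with a constant number of segments, and iterate it. Cook and Seymour~\cite{CS} exploit the small width of a union of tours in a practical heuristic. Paying for a small fraction of the edges, selected in the dual graph, is the main idea of Klein's approximation scheme for planar graphs~\cite{Kle}.

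Savage, Weiner, and Bagchi~\cite{SWB} proved that a neighborhood must be exponential if its local optima are to be exactly optimal for arbitrary distances. Theorem~\ref{thm:small} is an approximate and Euclidean counterpart. It includes $k$-Opt with polylogarithmic $k$.\footnote{A remark in the preprint of~\cite{BHZ} extends the metric bound $O(n^{1/k})$, which is stated for constant $k$, to a constant ratio for $k=\Omega(\log n)$. Theorem~\ref{thm:small} shows that this extension does not hold.}

\paragraph{Organization of the paper.}
Section~\ref{sec:def} defines the heuristic and reduces Theorem~\ref{thm:time} and the upper bound in Theorem~\ref{thm:main} to a statement about two simple tours. In Section~\ref{sec:regions} we superimpose these tours and assign an exchange to each connected set of faces. Section~\ref{sec:lemmas} bounds the cost and the width of these exchanges, and Section~\ref{sec:proof} completes the upper bound. The matching lower bound is in Section~\ref{sec:tight}. Theorems~\ref{thm:small} and~\ref{thm:dim} are proved in Sections~\ref{sec:small} and~\ref{sec:dim}.

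\section{Euclidean TSP and the Nested $k$-Opt Heuristic}\label{sec:def}

An instance is a set $V$ of $n\ge3$ distinct points, called cities. They lie in the plane except in Section~\ref{sec:dim}. We write $c(x,y)$ for the Euclidean distance. A \emph{tour} is a Hamiltonian cycle on $V$, and $\OPT$ is the minimum length of a tour. For a multigraph $G$ we denote its total length by $c(G)$, and the edges with exactly one end in a set $X$ by $\delta_G(X)$. Parallel edges are counted with multiplicity. A multigraph is \emph{Eulerian} if it is connected and all its degrees are even.

A \emph{hierarchy} on a finite set $V$ is the family of all sets that occur when $V$ is split recursively into two nonempty parts until only singletons remain. We regard it as a binary tree with root $V$. A tour $S'$ is a \emph{$k$-neighbor} of a tour $S$ if there is a hierarchy on $V$ all of whose sets $X$ satisfy
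\[ |\delta_S(X)|\le 2k \qquad\text{and}\qquad |\delta_{S'}(X)|\le 2k. \]

Every tour obtained from $S$ by exchanging at most $k$ edges is a $k$-neighbor. To see this, first separate the common paths of the two tours, and then remove the cities of each path one by one from an end. A \emph{2-move} replaces two edges $(a,b)$, $(x,y)$ of an oriented tour by $\{a,x\}$ and $\{b,y\}$. The same construction shows that the result is a $1$-neighbor. So a tour without a shorter $k$-neighbor is \emph{2-optimal}: no 2-move shortens it.

\medskip\noindent
\framebox{\parbox{13cm}{
{\bfseries Nested $k$-Opt Heuristic} ($V\subseteq\mathbb R^2$)\\[1mm]
1\quad let $S$ be any tour\\
2\quad \texttt{repeat}\\
3\qquad \texttt{while} a 2-move on two intersecting edges shortens $S$, perform it\\
4\qquad replace $S$ by a shortest $k$-neighbor, if this is shorter than $S$\\
5\quad \texttt{until} line 4 leaves $S$ unchanged\\
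6\quad \texttt{output} $S$}}
\medskip

The possible outputs are exactly the tours without a shorter $k$-neighbor. An \emph{iteration} is one execution of lines 3 and~4. Additions and comparisons of distances count as single steps.

\subsection{Finding and Constructing Neighbors}

\begin{lemma}\label{lem:search}
A shortest $k$-neighbor of a tour $S$ can be computed in time $n^{O(k)}$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the nonempty sets $X\subsetneq V$ with $|\delta_S(X)|\le2k$. Such a set is determined by $\delta_S(X)$ up to complementation, so $|\mathcal F|=n^{O(k)}$. A \emph{path system} for $X\in\mathcal F$ is a partition of $X$ into at most $k$ paths, which may be single cities. Its \emph{type} is the set of pairs of endpoints of these paths.

Call a path system for $X$ \emph{admissible} if $|X|=1$, or if it arises from admissible systems for two sets $X_1,X_2\in\mathcal F$ that partition $X$ by adding edges between $X_1$ and $X_2$. A tour $S'$ induces $|\delta_{S'}(X)|/2$ paths on $X$. Hence the $k$-neighbors of $S$ are exactly the tours that arise in the same way from admissible systems for two sets that partition $V$.

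Each combination adds at most $2k$ edges. The two types and the added edges determine whether the result is a path system or a tour, and they determine its type. We can therefore compute a shortest admissible system for every set and every type, in order of increasing set size. There are $n^{O(k)}$ combinations to examine.
\end{proof}

In the analysis it is easier to construct Eulerian multigraphs than tours.

\begin{lemma}\label{lem:shortcut}
Let $V\subseteq V'$ be finite point sets. Let $S'$ be a tour on $V'$ that visits $V$ in the order of the tour $S$, and let $W$ be an Eulerian multigraph on $V'$. Suppose that all sets $X$ of some hierarchy on $V'$ satisfy $|\delta_{S'}(X)|\le2k$ and $|\delta_W(X)|\le2k$. Then $S$ has a $k$-neighbor of length at most $c(W)$.
\end{lemma}

\begin{proof}
Write an Euler walk of $W$ as a cyclic sequence of points. Keep one occurrence of each city of $V$ and delete all other entries. This gives a tour of length at most $c(W)$. Deleting entries of a cyclic sequence does not increase the number of changes between $X$ and its complement. The same applies when passing from $S'$ to $S$. So the nonempty sets $X\cap V$ form the required hierarchy.
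\end{proof}

\subsection{Pairs of Simple Tours}

An instance is \emph{degenerate} if its cities are collinear. In that case every 2-optimal tour is optimal~\cite{BH}. A tour is \emph{simple} if it is a simple closed curve. The next lemma goes back to Flood~\cite{Flo} and to van Leeuwen and Schoone~\cite{LS}. We include a proof because we do not assume general position.

\begin{lemma}\label{lem:simple}
In a non-degenerate instance, line 3 performs at most $n^3$ moves and ends with a simple tour. In particular, every 2-optimal tour is simple.
\end{lemma}

\begin{proof}
The lines that avoid $V$ induce at most $n^2$ partitions of $V$, and each partition is crossed by at most $n$ tour edges. A 2-move on two edges with a common point reconnects their pieces at this point and then takes shortcuts. So it increases none of these crossing numbers. By the Cauchy--Crofton formula the length of the tour is a nonnegative linear combination of them. Hence every move in line 3 decreases one of them, which gives the bound $n^3$.

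Now suppose that no move is possible. If two edges $(a,b)$ and $(x,y)$ have a common point $p$, then $p$ lies on both segments $ax$ and $by$, by the triangle inequality. This excludes proper crossings. So if the tour is not simple, some city $p$ lies in the interior of an edge $(a,b)$. Applying the observation to the two edges at $p$ shows that the tour passes straight through any such $p$, in the direction from $b$ to $a$.

Call a maximal subpath of constant direction a \emph{run}. The run containing $(a,b)$ and the run through $p$ overlap in a segment of positive length. At each end of this segment one of the runs ends, so the tour changes direction there. Such a city is neither interior to an edge nor an inner city of a run. It is therefore an end of both runs. The two runs then form the entire tour, and the instance is degenerate.
\end{proof}

The following theorem says that a simple tour $S$ can recover almost its whole difference to any other simple tour $T$, if the gains of several moves from $S$ are added up.

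\begin{theorem}\label{thm:exchange}
There is a constant $\kappa$ with the following property. Let $q\ge1$ be an integer, let $k\ge8\kappa q+20$, and let $S$ and $T$ be simple tours on the same $n$ cities. Then $S$ has $k$-neighbors $S_1,\dots,S_m$ with $1\le m\le n^2$ and
\[ \sum_{i=1}^m\bigl(c(S)-c(S_i)\bigr)\ \ge\ \Bigl(1-\frac2q\Bigr)c(S)-\Bigl(1+\frac2q\Bigr)c(T). \]
\end{theorem}

We prove Theorem~\ref{thm:exchange} in Section~\ref{sec:proof}. First we derive its consequences.

\begin{proof}[Proof of Theorem~\ref{thm:time} and of the upper bound in Theorem~\ref{thm:main}]
We may assume that the instance is non-degenerate. Let $q=\lfloor(k-20)/(8\kappa)\rfloor$ and choose $k_0$ so that $q\ge4$. Put $\alpha=(q+2)/(q-2)=1+O(1/k)$. An optimal tour $T$ is simple by Lemma~\ref{lem:simple}. By Theorem~\ref{thm:exchange}, every simple tour $S$ with $c(S)>\alpha\OPT$ has a $k$-neighbor $S'$ with
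\begin{equation}\label{eq:gain}
c(S)-c(S')\ \ge\ \frac{c(S)-\alpha\OPT}{2n^2}.
\end{equation}
A tour without a shorter $k$-neighbor is simple, so its length is at most $\alpha\OPT$.

For Theorem~\ref{thm:time} choose $k=O(1/\varepsilon)$ with $\alpha\le1+\varepsilon/2$. Line 4 is always applied to a simple tour. While $c(S)-\alpha\OPT$ is positive, each iteration multiplies it by at most $1-1/(2n^2)$. Initially it is at most $n\OPT$. After $\lceil2n^2\ln(2n/\varepsilon)\rceil$ iterations it is at most $\varepsilon\OPT/2$. Lemmas~\ref{lem:search} and~\ref{lem:simple} bound the time per iteration.
\end{proof}

As long as $c(S)>(1+\varepsilon)\OPT$, the gain in~\eqref{eq:gain} is at least $\varepsilon c(S)/(8n^2)$. For Theorem~\ref{thm:time} it is therefore enough to know the distances in line 4 to $O(\log(n/\varepsilon))$ significant bits.

\section{Regions and Pairs of Tours}\label{sec:regions}

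We first describe the idea behind Theorem~\ref{thm:exchange}. Drawn together, $S$ and $T$ form a plane graph. We divide its faces into regions so that the edges between different regions have small total length. For each region we consider the move that follows $T$ inside the region, keeps $S$ outside, and uses the boundary to join the pieces.

The difficulty is to make this move lead to a $k$-neighbor. A region may contain arbitrarily many cities, and $S$ may enter it arbitrarily often. The hierarchy must respect the parts of $S$ outside the region too, so it is not enough that the region by itself has small width. We will choose regions whose faces are all close to a single face in the dual graph. Unlike small width, this property survives when the rest of $S$ is attached.

\medskip
We now give the construction. As both tours are simple, no city lies in the interior of an edge. So if an edge of $S$ meets an edge of $T$, they are equal, or meet only in a common end, or cross properly. As in~\cite{BH} we make every crossing a vertex. We draw a common edge of the two tours as two parallel edges, each with the original length.

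The result is a 4-regular plane multigraph $G$. It is the edge-disjoint union of two Hamiltonian cycles, which we again call $S$ and $T$. An edge of one tour crosses at most $n-3$ edges of the other. By Euler's formula, $G$ therefore has at most $n+n(n-3)+2\le n^2$ faces. Since all degrees are even, we can color the faces so that every edge has one black and one white face.

A \emph{region} is a nonempty set $R$ of faces that is connected in the dual graph $G^*$. An edge is an \emph{inner}, \emph{boundary}, or \emph{outer} edge for $R$ if two, one, or none of its faces belong to $R$. Let $V_R$ be the set of vertices incident with a face in $R$. Let $C_R$ be the set of edges whose black face lies in $R$. We define
\[ W_R\ :=\ (S\,\triangle\,C_R)\ +\ \text{two copies of each boundary edge not in } S\,\triangle\,C_R . \]
Thus $W_R$ consists of the outer edges of $S$, the inner edges of $T$, and one or two copies of every boundary edge.

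\begin{lemma}\label{lem:euler}
For every region $R$, the multigraph $W_R$ on $V(G)$ is Eulerian.
\end{lemma}

\begin{proof}
The two black corners at a vertex divide its four edges into two pairs, and $C_R$ contains both or neither edge of each pair. Hence all degrees in $C_R$ are even, and so are all degrees in $W_R$.

Let $Q$ be a component of $G^*-R$. Its complement in $G^*$ is connected, because $R$ is connected and every other component is adjacent to $R$. So the edges leaving $Q$ form a minimal cut of $G^*$. By planar duality they form a cycle $Z_Q$ in $G$. They are boundary edges, so $Z_Q$ is contained in $W_R$.

Let $u$ and $v$ be consecutive vertices of $V_R$ along $T$, and let $P$ be the subpath of $T$ between them. If $P$ is a single inner or boundary edge, it belongs to $W_R$. Otherwise all faces incident with an edge or an internal vertex of $P$ lie outside $R$. These faces are connected in $G^*$, so they lie in one component $Q$. Each of $u$ and $v$ is incident with a face in $Q$ and a face in $R$. Hence both lie on $Z_Q$. This shows that $V_R$ lies in one component of $W_R$.

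All edges at a vertex outside $V_R$ are outer edges. From such a vertex we can therefore follow $S$ within $W_R$ until we reach $V_R$.
\end{proof}

\section{The Region Lemmas}\label{sec:lemmas}

The total cost of the moves can be computed exactly.

\begin{lemma}\label{lem:cost}
Let $\mathcal R$ be a partition of the faces of $G$ into regions, and let $F$ be the set of edges whose faces lie in different regions. Then
\[ \sum_{R\in\mathcal R}\bigl(c(W_R)-c(S)\bigr)\ =\ c(T)-c(S)+2c(F). \]
\end{lemma}

\begin{proof}
We have $c(S\triangle C_R)-c(S)=c(T\cap C_R)-c(S\cap C_R)$. The sets $C_R$ partition $E(G)$, so these terms add up to $c(T)-c(S)$. An edge of $F$ is a boundary edge for exactly two regions, and it belongs to $C_R$ for exactly one of them. It is therefore missing from $S\triangle C_R$ for exactly one of the two, and there it is added twice.
\end{proof}

Next we show that a region of small radius gives a move of small width.

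\begin{lemma}\label{lem:width}
Suppose that all faces of a region $R$ have distance at most $r$ in $G^*$ from one face $f\in R$. Then there is a hierarchy on $V(G)$ in which every set $X$ satisfies $|\delta_S(X)|\le2(8r+20)$ and $|\delta_{W_R}(X)|\le2(8r+20)$.
\end{lemma}

\begin{proof}
Let $H$ be obtained from $G$ by deleting the outer edges of $T$. It is a connected plane graph of maximum degree at most four. It contains $S$, and $W_R$ uses only edges of $H$, each at most twice. So it suffices to find a hierarchy with $|\delta_H(X)|\le8r+20$.

The faces in $R$ are also faces of $H$. Deleting edges merges faces and does not increase dual distances. Every vertex outside $V_R$ has degree two in $H$. Hence the boundary walk of any face of $H$ follows $S$ until it meets $V_R$. Faces that share a vertex have dual distance at most two. It follows that \emph{all} faces of $H$ have distance at most $r+2$ from $f$ in $H^*$.

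The rest is the standard argument for planar graphs of small radius. Take a breadth-first search tree of $H^*$ rooted at $f$. The edges of $H$ whose duals are not in this tree form a spanning tree $Y$ of $H$. For $e\in Y$, the cut between the two components of $Y-e$ is dual to the cycle that $e^*$ closes in the search tree. So this cut has at most $2(r+2)+1=2r+5$ edges.

Root $Y$ at any vertex. We split the vertex set of the subtree rooted at $v$ by removing the subtrees of the children of $v$ one at a time, and we treat these subtrees recursively. Every set $X$ that occurs is left by at most four edges of $Y$. Each edge in $\delta_H(X)$ belongs to the cut of one of these edges. Thus $|\delta_H(X)|\le4(2r+5)$.
\end{proof}

Suitable regions are provided by the planar case of the decomposition theorem of Klein, Plotkin, and Rao.

\begin{lemma}[Klein, Plotkin, and Rao~\cite{KPR}]\label{lem:kpr}
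There is an integer constant $\kappa$ with the following property. For every planar multigraph with nonnegative edge weights and every integer $q\ge1$, one can delete edges carrying at most a $1/q$ fraction of the total weight so that any two vertices in the same remaining component are joined in the original graph by a path with at most $\kappa q$ edges.
\end{lemma}

\section{Proof of Theorem~\ref{thm:exchange}}\label{sec:proof}

Give each edge of $G^*$ the length of the corresponding edge of $G$ as its weight, and apply Lemma~\ref{lem:kpr}. The components form a partition $\mathcal R$ of the faces into at most $n^2$ regions. The set $F$ of edges between different regions satisfies $c(F)\le(c(S)+c(T))/q$.

Each region satisfies the assumption of Lemma~\ref{lem:width} with $r=\kappa q$. By Lemmas~\ref{lem:euler}, \ref{lem:width}, and~\ref{lem:shortcut}, the original tour $S$ has a $k$-neighbor $S_R$ with $c(S_R)\le c(W_R)$. Lemma~\ref{lem:cost} gives
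\[ \sum_{R\in\mathcal R}\bigl(c(S)-c(S_R)\bigr)\ \ge\ c(S)-c(T)-\frac2q\bigl(c(S)+c(T)\bigr), \]
as claimed. \qed

\section{The Lower Bound for the Nested $k$-Opt Heuristic}\label{sec:tight}

To finish the proof of Theorem~\ref{thm:main} we construct a long ring of width $\Theta(k)$ that can be traversed in two ways. One way is slightly shorter, but switching to it requires changes across the whole width.

Let $L=12k+2$ and $\eta=1/512$. Let $N$ be an even integer that is sufficiently large in terms of $L$. There are $2L$ rows, with heights
\[ y_1=\tfrac12-\eta,\qquad y_j=j\quad(1<j<2L),\qquad y_{2L}=2L+\tfrac12+\eta. \]
Rows $1$ and $2L$ are \emph{extreme}. For $0\le i<N$, \emph{column} $i$ consists of the $2L$ cities $(2i,y_j)$. We add a \emph{midpoint} city $(2i+1,y_j)$ whenever $i+j$ is even. The first coordinate is taken modulo $2N$. Each column city has a midpoint on exactly one side, see Figure~\ref{fig:ring}.

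We place the city $(x,y)$ in the plane at radius $N/\pi+y$ and angle $\pi x/N$. For every pair of cities we fix a shortest arc of $\mathbb R/2N\mathbb Z$ between their first coordinates and call it the \emph{span}. If the span has length $a$ and the heights differ by $b$, then the distance is at least $2a/\pi\ge a/2$. For $a<8$ it equals $\sqrt{a^2+b^2}+O(L/N)$.

\begin{figure}[t]\centering
\begin{tikzpicture}[scale=0.55]
\foreach \x in {0,2,...,8} \draw[red,very thick] (\x,0.5)--(\x,2) (\x,3)--(\x,4.5);
\foreach \x in {12,14,...,20} \draw[blue,very thick] (\x,2)--(\x,3);
\foreach \x in {12,16} \draw[blue,very thick] (\x,0.5)--(\x+2,0.5) (\x+2,4.5)--(\x+4,4.5);
\foreach \s in {0,12}{\begin{scope}[shift={(\s,0)}]
\foreach \x in {0,4} \foreach \y in {2,4.5} {\draw (\x,\y)--(\x+2,\y); \fill (\x+1,\y) circle (2.5pt);}
\foreach \x in {2,6} \foreach \y in {0.5,3} {\draw (\x,\y)--(\x+2,\y); \fill (\x+1,\y) circle (2.5pt);}
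\foreach \x in {0,2,...,8} \foreach \y in {0.5,2,3,4.5} \fill (\x,\y) circle (4pt);
\end{scope}}
\end{tikzpicture}
\caption{A part of the ring, drawn for $L=2$, with columns of type A (left) and type B (right).}
\label{fig:ring}
\end{figure}

Put $\rho(v)=1$ for the column cities in extreme rows, $\rho(v)=0$ for the midpoints in extreme rows, and $\rho(v)=1/2$ for all other cities. The \emph{reduced length} of an edge is $c'(u,v)=c(u,v)-\rho(u)-\rho(v)$. Every tour $U$ satisfies
\begin{equation}\label{eq:reduced}
c(U)=(3L+1)N+c'(U).
\end{equation}
An edge is \emph{regular} if it joins consecutive cities of a column, or a midpoint to one of the two adjacent cities in its row, or cities of consecutive columns in the same extreme row. The two end edges of a column have reduced length $\eta$. All other regular edges have reduced length $O(L/N)$ in absolute value. Over the $3LN$ edges of a tour these errors add up to $O(L^2)$.

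An irregular edge whose span has length $a$ has reduced length at least $(1+a)/32$. For $a\ge8$ this follows from the bound $a/2-2$. For $a\le7$ the reduced length is at least
\[ \min\Bigl\{\sqrt2-1,\ \sqrt{1+9/4}-\tfrac32\Bigr\}-O(L/N)\ \ge\ \tfrac14 . \]

Column $i$ is \emph{clean} for a tour $U$ if no irregular edge of $U$ has a span that meets $[2i-1,2i+1]$. Let $m(U)$ be the number of columns that are not clean. A span of length $a$ affects at most $2(1+a)$ columns. So the irregular edges of $U$ have total reduced length at least $m(U)/64$.

\begin{lemma}\label{lem:types}
For every tour $U$ one of the following holds.
\begin{enumerate}
\item[(A)] In every clean column, $U$ joins the cities of rows $j$ and $j+1$ exactly for odd $j$.
\item[(B)] In every clean column, $U$ joins the cities of rows $j$ and $j+1$ exactly for even $j$.
\end{enumerate}
In both cases $U$ contains the two regular edges at every midpoint next to a clean column.
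\end{lemma}

\begin{proof}
A midpoint next to a clean column $i$ can only use its two regular edges. A regular edge passing over such a midpoint would close a triangle. So each city of the column has one edge to a midpoint and one further edge. This further edge lies in the column or, in an extreme row, leads to the side without a midpoint. The choice in row $1$ forces all others, and gives pattern A or pattern B.

The number of edges whose span contains $[2i,2i+1]$ is $L$ for pattern A and $L+1$ for pattern~B. The parity of this number is the same for all unit intervals with integer ends, because an even number of tour edges leave the set of cities with a given first coordinate. Hence all clean columns have the same pattern.
\end{proof}

Call $U$ \emph{even} or \emph{odd} according to the parity in this proof. As $L$ is even, even tours satisfy (A) and odd tours satisfy (B).

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
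Using pattern A everywhere covers the cities by $L$ cycles, and using pattern B everywhere covers them by $L+1$ cycles. In either case we obtain a tour by adding two copies of the path along column $0$ and taking shortcuts. This costs $O(L)$ and affects only that column and the two next to it. So some even tour has reduced length at most $2\eta N+O(L^2)=N/256+O(L^2)$, and an optimal tour has reduced length at most $O(L^2)$.

Let $S$ be a shortest even tour. It contains both end edges of every clean column. Therefore
\begin{equation}\label{eq:even}
c'(S)\ \ge\ \frac{N-m(S)}{256}+\frac{m(S)}{64}-O(L^2).
\end{equation}
It follows that $m(S)=O(L^2)$. By~\eqref{eq:reduced} and~\eqref{eq:even} we also have $c(S)/\OPT\ge1+\Omega(1/L)$. It remains to show that a tour $U$ with $c(U)<c(S)$ is not a $k$-neighbor of $S$.

Such a tour is odd and satisfies $m(U)\le N/4+O(L^2)$. So at least $N/2$ columns are clean for both tours. The columns that are clean for $S$ form $O(L^2)$ intervals. As $N$ is large, one of these intervals contains $L$ columns that are also clean for $U$. Each of these $L$ columns is a path in $S\cup U$. Within the interval, $S$ contains $L$ disjoint paths, one for each pair of rows $2j-1,2j$. Each of them meets each of the $L$ columns. Mark one city in each of these $L^2$ intersections.

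Every hierarchy has a set $X$ that contains between one third and two thirds of the marked cities. If one of the $L$ paths of $S$ lies inside $X$ and another outside, then each of the $L$ columns has an edge leaving $X$. Otherwise the paths without an edge leaving $X$ all lie on the same side, so there are at most $2L/3$ of them. In both cases $|\delta_S(X)|+|\delta_U(X)|\ge L/3>4k$.
\end{proof}

\section{Neighborhoods of Small Size}\label{sec:small}

A neighbor in an arbitrary neighborhood may differ from the current tour in all of its edges. We first construct a long tour that cannot be improved by dropping few edges. Then we hide its edges at random among many additional cities, so that no fixed short list of tours finds many of them.

Call a tour $P$ \emph{$r$-rigid} if every Eulerian multigraph $W\ne P$ on its cities that contains all but at most $r$ edges of $P$ is strictly longer than $P$. Loops are not allowed. The layered construction below is adapted from~\cite{CKT,BHZ}.

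\begin{lemma}\label{lem:rigid}
Let $r\ge1$, let $L\ge2$ be even, and let $M\ge\max\{3r,L\}$ be an integer. There is an instance in $\mathbb Z^2$ with an $r$-rigid tour $P$ such that $\frac L{12}\OPT\le c(P)\le M^{4L+3}$.
\end{lemma}

\begin{proof}
Put $\ell_j=M^{4j}$, $h_j=\ell_j/M$, and $w=L\ell_L$. For $1\le j\le L$, \emph{row} $j$ is the segment from $(-\ell_L,h_j)$ to $(w+\ell_L,h_j)$. For $j<L$ join rows $j$ and $j+1$ by a vertical segment, on the right if $j$ is odd and on the left if $j$ is even. Extend rows $1$ and $L$ by two units to the left and join their left ends. The cities are the lattice points of this polygon $P$, except for the points $(x,h_j)$ with $0<x<w$ and $\ell_j\nmid x$. The edges of row $j$ over $[0,w]$ have length $\ell_j$. All other edges have length $\ell_0=1$, and any two cities at distance $1$ are adjacent in $P$.

The unit edges have total length at most $3w$. Hence $Lw\le c(P)\le(L+3)w\le M^{4L+3}$. Take the unit edges, the segment $[0,w]\times\{0\}$, and a vertical segment down to it from every city above it. The vertical segments have total length $\sum_j(w/\ell_j+1)h_j\le2Lw/M\le2w$. This is a connected set of length at most $6w$ that contains all cities. So $\OPT\le12w$.

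To prove rigidity, let $W\ne P$ be Eulerian and let $D$ be the set of edges of $P$ that do not occur in $W$, where $|D|\le r$. Let $A$ be what remains of $W$ after removing one copy of every other edge of $P$. At each city, $\deg_A-\deg_D=\deg_W-2$ is even and nonnegative. We can therefore pair each end of a $D$-edge with an end of an $A$-edge, and pair the remaining ends among themselves. This decomposes $A+D$ into closed trails in which no two $D$-edges are consecutive. It suffices to show for each such trail $C$ that
\begin{equation}\label{eq:trail}
c(C)>2\,c(C\cap D).
\end{equation}

Suppose first that $C$ has no $D$-edge longer than $1$. Each $D$-edge is followed by an $A$-edge of length at least $1$. So~\eqref{eq:trail} can only fail if $C$ alternates between unit edges of $D$ and of $A$. No edge of $D$ occurs in $A$, so $C$ would be a closed walk without backtracking in the forest of unit edges. This is impossible.

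Now let the longest $D$-edge of $C$ have length $\ell_j$ with $j\ge1$. If $C$ lies on the line of row $j$, it covers some interval of this line at least twice, and its $D$-edges do not overlap. So~\eqref{eq:trail} can only fail if the $D$-edges and the $A$-edges of $C$ each tile this interval. Every end of a $D$-edge is an end of an $A$-edge, and no city lies inside a $D$-edge. The two tilings would coincide, which is again impossible.

Finally, suppose that $C$ has a vertex $z$ off this line. Let $\sigma$ be the total length of the $D$-edges of length $\ell_j$ in $C$. Then $\ell_j\le\sigma\le r\ell_j$ and $c(C\cap D)\le\sigma+r\ell_{j-1}$. The outermost ends $u,v$ of these edges satisfy $c(u,v)\ge\sigma$, and $c(C)$ is at least the perimeter of the triangle $uvz$. If $z$ lies on a vertical segment of $P$, this perimeter is at least $2\sigma+2\ell_L\ge2\sigma+3r\ell_{j-1}$. Otherwise $z$ lies in another row, at distance at least $h_j/2$ from the line. Then
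\[ c(C)\ \ge\ \sigma+\sqrt{\sigma^2+h_j^2}\ \ge\ 2\sigma+\frac{h_j^2}{3\sigma}\ \ge\ 2\sigma+\frac{M^2\ell_{j-1}}{3r}\ \ge\ 2\sigma+3r\ell_{j-1}. \]
In both cases~\eqref{eq:trail} follows.
\end{proof}

\begin{lemma}\label{lem:hide}
Let $P$ be an $r$-rigid tour of length $\lambda$ on $m\ge4$ lattice points, and let $n\ge4\lambda^3$. Let $S$ be a tour on $n$ abstract cities, and let $\mathcal N$ be a set of fewer than $2^r$ tours on these cities. Then the cities can be placed at distinct points of the plane so that $c(S)=\lambda\le c(U)$ for all $U\in\mathcal N$, and so that the optimum is at most twice the optimum for the points of $P$.
\end{lemma}

\begin{proof}
Let $p_0,\dots,p_{m-1}$ be the points of $P$ in order, with indices modulo $m$. Number the abstract cities along $S$ by the integers modulo $n$. Since $m\le\lambda$, we can choose $a_0<a_1<\dots<a_m=a_0+n$ with $a_{i+1}-a_i\ge2m(\lambda+1)$. Let $B_i=\{a_i,\dots,a_{i+1}\}$.

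Choose $J_i\in\{a_i,\dots,a_{i+1}-1\}$ uniformly and independently at random. For the moment, place all of the cities $J_{i-1}+1,\dots,J_i$ at $p_i$. After deleting loops, each tour $U$ becomes an Eulerian multigraph $W(U)$ on the points of $P$. We have $W(S)=P$.

Fix $U\in\mathcal N$ and $i$. Call a value $j$ \emph{dangerous} if there is an outcome with $J_i=j$ in which $W(U)$ has length at most $\lambda$ and does not contain the edge $p_ip_{i+1}$. We call such an outcome a \emph{witness} for $j$. The set of dangerous values depends only on $U$ and $i$. We claim that it has at most $\lambda+1$ elements.

Let $j_0<\dots<j_b$ be the dangerous values. If $j$ is dangerous, no edge of $U$ joins $\{a_i,\dots,j\}$ to $\{j+1,\dots,a_{i+1}\}$. Each of the $b$ sets $\{j_{t-1}+1,\dots,j_t\}$ is left by at least two edges of $U$, and these edges must therefore leave $B_i$. So at least $2b$ edges join $Y=\{j_0+1,\dots,j_b\}$ to cities outside $B_i$.

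In a witness for $j_0$ the set $Y$ lies at $p_{i+1}$, and such an edge can have length zero only if it ends in $B_{i+1}$. In a witness for $j_b$ the set $Y$ lies at $p_i$, and such an edge can have length zero only if it ends in $B_{i-1}$. These two sets are disjoint. So each of the $2b$ edges has length at least $1$ in one of the two witnesses. This gives $2b\le2\lambda$ and proves the claim.

Each $J_i$ is thus dangerous with probability at most $1/(2m)$, independently of the others. The probability that at least $r$ of them are dangerous is at most $m^r(2m)^{-r}=2^{-r}$. As $|\mathcal N|<2^r$, there is an outcome in which this happens for no $U\in\mathcal N$. Fix this outcome. If $c(W(U))\le\lambda$, then $W(U)$ misses fewer than $r$ edges of $P$, and rigidity gives $W(U)=P$.

It remains to separate the cities at each $p_i$. Leave the first one at $p_i$, and place the others in their order on the segment $p_ip_{i+1}$, very close to $p_i$. Then $S$ still has length $\lambda$. A tour with $W(U)=P$ visits the points $p_i$ in the order of $P$, so it has length at least $\lambda$. If the displacements are small enough, all other tours in $\mathcal N$ remain longer than $\lambda$ and the optimum at most doubles.
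\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $r=\lfloor\log_2s\rfloor+1$ and $M=3r$. Let $L$ be the largest even integer with $M^{12L+10}\le n$. If $L<2$, then $\log n/\log\log s=O(1)$ and there is nothing to prove. Otherwise $L=\Omega(\log n/\log\log s)$ and $L\le\log_2n\le M$. The tour of Lemma~\ref{lem:rigid} has a length $\lambda$ with $4\lambda^3\le n$. Apply Lemma~\ref{lem:hide} to any tour $S$ and its set of neighbors. In the resulting instance $S$ is locally optimal and $c(S)\ge\frac L{24}\OPT$.
\end{proof}

\section{Higher Dimensions}\label{sec:dim}

In this section $V\subseteq\mathbb R^d$, constants may depend on $d$, and $\gamma=1/(2d+1)$. Let $S$ be a tour without a shorter $k$-neighbor, let $T$ be an optimal tour, and let $G$ be the 4-regular multigraph $S+T$ on $V$. We use a packing argument in the manner of~\cite{CKT}, and we replace the dual graph by Arora's randomly shifted dissection~\cite{Aro}.

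\begin{lemma}\label{lem:pack}
If $b\ge1$ edges of a 2-optimal tour have all their ends in a set of diameter $\Delta$, their total length is $O(\Delta b^{1-\gamma})$. Any $b$ points in such a set lie on a path of length $O(\Delta b^{1-\gamma})$.
\end{lemma}

\begin{proof}
Divide an enclosing cube of side $\Delta$ into $g^d$ equal cubes, where $g=\lfloor b^\gamma\rfloor$. Orient the tour and classify the edges by the cubes of their tails and heads. Each class has at most one edge longer than $\sqrt d\Delta/g$, since two such edges would give an improving 2-move. So the total length is at most $g^{2d}\Delta+b\sqrt d\Delta/g=O(\Delta b^{1-\gamma})$. For the second statement, apply the first to an optimal tour of the points.
\end{proof}

For a set $Q$ of a hierarchy with children $Q_1,Q_2$, put $b(Q)=|\delta_G(Q_1)\cup\delta_G(Q_2)|$.

\begin{lemma}\label{lem:hier}
There is a hierarchy on $V$ with $\sum_{|Q|>1}\diam(Q)\,b(Q)=O(\log n)\,c(G)$.
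\end{lemma}

\begin{proof}
Let $\Delta=\diam(V)$ and assume $V\subseteq[0,\Delta]^d$. Translate $V$ by a uniformly random vector in $[0,\Delta]^d$. Halve the box $[0,2\Delta]^d$ recursively, using the coordinates in cyclic order. The nonempty intersections of the boxes with $V$ form a hierarchy. The \emph{depth} of a set $Q$ with $|Q|>1$ is the largest depth of a box that meets $V$ in $Q$.

The sets of depth $i$ are disjoint and have diameter $O(\Delta2^{-i/d})$. An edge $e$ is counted in $b(Q)$ for at most two of them, and only if its ends lie in different boxes of depth $i+1$. This has probability $O(c(e)2^{i/d}/\Delta)$. So each depth contributes $O(c(G))$ to the sum in expectation. Depth $i$ also contributes at most $O(n\Delta2^{-i/d})$. The depths beyond $d\log_2n$ therefore contribute $O(\Delta)=O(c(G))$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $K=\lfloor k/3\rfloor\ge2$ and take the hierarchy of Lemma~\ref{lem:hier}. Call a set $Q$ with $|Q|>1$ \emph{heavy} if $b(Q)>K$, and \emph{light} otherwise. The light sets induce a forest in the tree of the hierarchy. Its components play the role of the regions.

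Let $R$ be such a component and let $X$ be its largest set. The \emph{holes} of $R$ are the children of sets in $R$ that are not themselves in $R$. They partition $X$, and each is heavy or a singleton. Every set in $R$ and every hole is left by at most $K$ edges of $G$. Let $I_R$ be the set of edges of $G$ that join different holes. For $H=X$ and for every hole $H$, let the \emph{patch} $P_H$ be a shortest path through the cities of $H$ that are ends of edges in $\delta_G(H)$. Each patch has at most $K$ vertices.

\emph{Connectivity.} Consider $S\triangle I_R$ together with the patches. Every hole $H$ is connected in this multigraph, because each segment of $S$ in $H$ ends on $P_H$. All edges of $T$ between different holes are present. If $X=V$, this proves connectivity. Otherwise every segment of $T$ in $X$ ends on $P_X$, and every segment of $S$ outside $X$ is attached to $P_X$. So the multigraph is connected in this case too.

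\emph{Parity.} The vertices of odd degree in $S\triangle I_R$ are those of odd degree in $I_R$, and they lie on the patches of the holes. If the patch of a hole $H$ does not meet $P_X$, then $\delta_G(H)\subseteq I_R$. As $|\delta_G(H)|$ is even, this patch contains an even number of odd vertices. The remaining patches form at most one connected graph, which then also contains an even number. So there is a set $J$ of patch edges with exactly the same odd vertices. Let $W_R$ consist of $S\triangle I_R$, one copy of $J$, and two copies of all other patch edges. Then $W_R$ is Eulerian.

\emph{Width.} We build a new hierarchy. Separate $X$ from $V\setminus X$, and follow the old hierarchy from $X$ down to the holes. Split each hole, and also $V\setminus X$, by repeatedly removing an end city of one of its segments of $S$. This never increases the number of segments. Every set that occurs is left by at most $K$ edges of $S$ and at most $K$ edges of $T\cap I_R$. The patch edges that leave it come from $P_X$ and at most one further patch. So it is left by at most $6K\le2k$ edges of $W_R$. Lemma~\ref{lem:shortcut} and the choice of $S$ give $c(W_R)\ge c(S)$.

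\emph{Cost.} Every edge of $G$ either lies in exactly one set $I_R$ or joins the two children of a heavy set. Every patch of positive length belongs to a heavy hole or to a child of a heavy set. So each heavy set $Q$ accounts for at most three patches, each on fewer than $b(Q)$ points of $Q$. By Lemma~\ref{lem:pack}, these patches and the edges of $S$ between the children of $Q$ have total length $O(\diam(Q)\,b(Q)^{1-\gamma})$. Summing over all components and using Lemma~\ref{lem:hier}, we get
\begin{align*}
0\ \le\ \sum_R\bigl(c(W_R)-c(S)\bigr)
&\le c(T)-c(S)+O(1)\sum_{Q\text{ heavy}}\diam(Q)\,b(Q)^{1-\gamma}\\
&\le c(T)-c(S)+O(K^{-\gamma}\log n)\bigl(c(S)+c(T)\bigr).
\end{align*}
For a suitable $k=O((\varepsilon^{-1}\log n)^{2d+1})$ the coefficient of $c(S)+c(T)$ is at most $\varepsilon/3$. Then $c(S)\le(1+\varepsilon)c(T)$.
\end{proof}

\end{document}
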